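\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Zc}{\mathcal Z}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The symmetric antiferroelectric six-vertex model]
{The Antiferroelectric Six-Vertex Model with Diagonally Symmetric
Domain Wall Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
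Bleher and Liechty found the asymptotics of the domain wall partition
function of the six-vertex model in the antiferroelectric phase. We solve
the corresponding problem for configurations that are symmetric about the
diagonal, where the partition function is a Pfaffian. The weights on the
diagonal are arbitrary, all constants are explicit, and the relative error
is exponentially small. The diagonal undergoes a first order phase
transition, and we compute the probabilities of the two coexisting phases.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper is devoted to the following question. Take the six-vertex model
on an $n\times n$ square with domain wall boundary conditions, keep only the
configurations that are symmetric about the main diagonal, and give the
vertices on the diagonal weights of their own. How does the partition
function behave as $n\to\infty$, and what does the diagonal of a random
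configuration look like? We answer this in the whole antiferroelectric phase
$c>a+b$, see Sections \ref{MainZ} and \ref{MainD} for precise statements.

Without the symmetry the partition function is a determinant, see Izergin
\cite{izergin}. Zinn-Justin \cite{zj} rewrote it as a unitary ensemble of
Random Matrix Theory. Its asymptotics was established by Bleher and Fokin
\cite{bf} in the disordered phase, and by Bleher and Liechty \cite{bl1} in
the antiferroelectric phase, where a theta function of $n$ appears. The
model with half-turn symmetry is also determinantal, see Kuperberg
\cite{kuperberg}, and was solved in Bleher and Liechty \cite{bl2}. For recent
progress on limit shapes and edge fluctuations in the square see Bufetov
\cite{bufetov} and Liao \cite{liao}.

The diagonal symmetry leads to Pfaffians. This was shown by Kuperberg
\cite{kuperberg} when the diagonal is forced to vanish, and for general
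diagonal weights by Behrend, Fischer and Koutschan \cite{bfk} and by Garbali,
de Gier, Mead and Wheeler \cite{ggmw}. Section 11 of \cite{bfk} gives the
term of order $n^2$ in the logarithm of the number of symmetric
configurations, and a conjecture on the lower order terms. That conjecture
concerns the point $a=b=c$ of the disordered phase, which is not considered
here. For $c>a+b$ we know of no earlier result beyond the order $n^2$, and of
none on the distribution of the diagonal, see Table 1.

\begin{center}
\medskip
\begin{tabular}{|l|l|l|}
\hline
Symmetry & Partition function & Asymptotics for $c>a+b$\\
\hline
none & determinant \cite{izergin} & \cite{bl1}\\
half-turn & two determinants \cite{kuperberg} & \cite{bl2}\\
diagonal, zero diagonal & Pfaffian \cite{kuperberg} & Theorem \ref{ThmO}\\
diagonal, general weights & Pfaffian \cite{bfk,ggmw} & Theorem \ref{ThmZ}\\
\hline
\end{tabular}

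\smallskip
Table 1. Domain wall boundary conditions with a symmetry.
\medskip
\end{center}

One step of our proof parallels an idea of Widom \cite{widom}, in the discrete form given
to it by Borodin and Strahov \cite{bs}. A Pfaffian ensemble is governed by
the inverse of an antisymmetric operator compressed to a finite dimensional
space. These authors show that this inverse is obtained from the inverse
$\epsilon$ of the whole operator by a correction of finite rank. When the
diagonal is forced to vanish, our partition function is that of a discrete
symplectic ensemble in the sense of \cite{bs}, see Section \ref{SecPf}. Its
weight has no rational discrete logarithmic derivative, so the formulae of
\cite{bs} do not apply as they stand. We first pass to an elliptic kernel
with the same singularities, whose Pfaffian was evaluated by Okada
\cite{okada}. For that kernel we prove a formula of Widom's type: the inverse
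is a fixed form $\epsilon$, plus a term of rank at most four, plus an
exponentially small remainder (Proposition \ref{PropInv}). In the limit, $n$
enters the inverse only through the finite rank term. The constants are then
found by averaging over the unitary group.

Several other ingredients have precedents. Removing the symbol of a matrix by
a triangular factorization is the standard device for Toeplitz determinants,
see Basor and Widom \cite{bw}. Double contour integrals for the inverse of
Schur's Pfaffian occur in Borodin and Rains \cite{br}, and Pfaffians of theta
functions in Betea, Bouttier, Nejjar and Vuleti\'c \cite{bbnv}. Expansions of
partition functions for wide classes of discrete $\beta$-ensembles are
developed in Borot, Gorin and Guionnet \cite{bgg}. They are close in spirit
to Theorem \ref{ThmO}, while for nonzero diagonal weights our Pfaffian is not
given as a sum of that kind. Theorem \ref{ThmZ} c) has the two-term form
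familiar from the theory of first order transitions of Borgs and Koteck\'y
\cite{bk}, which we do not use. We make no claims about the phases
$c\leq a+b$.

\section{Main results for the partition function}\label{MainZ}
Configurations with domain wall boundary conditions are in bijection with
alternating sign matrices. These are square matrices with entries $0,\pm1$
such that in each row and each column the nonzero entries alternate in sign
and sum to $1$.

\begin{defn}
Let $X$ be a symmetric $n\times n$ alternating sign matrix. An entry $X_{ij}$
with $i<j$ has weight $c$ if it is nonzero. If it is zero, it has weight $b$
when $\sum_{k<j}X_{ik}=\sum_{k<i}X_{kj}$, and weight $a$ otherwise. A
diagonal entry equal to $1$, $-1$, $0$ has weight $s_+$, $s_-$, $s_0$
respectively. The weight of $X$ is the product of the weights of the entries
with $i\leq j$, and the partition function $Z_n$ is the sum of the weights of
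all $X$.
\end{defn}
For example, $Z_2=as_+^2+cs_0^2$ and
$Z_3=a^3s_+^3+cs_0^2\left((2a^2+b^2)s_++acs_-\right)$.

Fix $\gamma>0$, and set $q=e^{-2\gamma}$, $p=q^2$. Given real numbers
$\mu_+,\mu_-$ and $U_1,\ldots,U_n\in(q,1)$, we take the weights at the
positions $(i,j)$ and $(i,i)$ to be
\begin{equation}\label{weights}
\begin{gathered}
a=U_iU_j-p,\qquad b=q(1-U_iU_j),\qquad c=(1-p)\sqrt{U_iU_j},\\
s_0=1-U_i^2,\qquad s_\pm=\sqrt{U_i}\,(\mu_\pm+\mu_\mp U_i).
\end{gathered}
\end{equation}
Every choice of positive constants $a,b,c,s_0,s_\pm$ with $c>a+b$ has this
form with $U_1=\dots=U_n=u$, after the bulk weights and the diagonal weights
are rescaled. Indeed, $q$ is found from $q+q^{-1}=(c^2-a^2-b^2)/ab$, then $u$
from $a/b$, and $\mu_\pm$ from a linear system. Here $\mu_++\mu_->0$, and
$\mu_+-\mu_-$ has the sign of $s_+-s_-$.

Define $\ell_\pm>0$, $\alpha$ and $\beta_\pm$ by
$$
\mu_\pm=\ell_\pm-\ell_\pm^{-1},\qquad \alpha=\frac1{\ell_+\ell_-},\qquad
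\beta_\pm=-\frac{\ell_\mp}{\ell_\pm}.
$$
Thus $\mu_++\mu_->0$ means that $\alpha<1$, and $\mu_\pm>\mu_\mp$ means that
$|\beta_\pm|<1$. Write $(z)_\infty=\prod_{j\geq0}(1-zp^j)$ and
$(z_1,\ldots,z_k)_\infty=(z_1)_\infty\cdots(z_k)_\infty$. Introduce the
functions
$$
\Phi(U,V)=UV\,\frac{(pU/V,\,pV/U)_\infty}{(pUV,\,p^2/UV)_\infty},\qquad
g_\pm(U)=\ell_\pm\frac{(p,\,\alpha U,\,\beta_\pm U)_\infty}
{(pU^2,\,\alpha p/U,\,\beta_\pm p/U)_\infty},
$$
$$
\Psi_+(S)=\frac{\sum_{m\ \mathrm{even}}p^{m^2/4}(\ell_+S)^m}
{(p,\,-\ell_+^{-2})_\infty},\qquad
\Psi_-(S)=\frac{\sum_{m\ \mathrm{odd}}p^{(m^2-1)/4}(\ell_-S)^m}
{\ell_-\,(p,\,-\ell_-^{-2})_\infty},
$$
where $m\in\Z$. With $\Pi=U_1\cdots U_n$, set
\begin{equation}\label{mainterm}
\Zc_n^\pm=\Psi_\pm(\Pi)\prod_{i=1}^n\sqrt{U_i}\,g_\pm(U_i)
\prod_{1\leq i<j\leq n}\Phi(U_i,U_j).
\end{equation}
In the next two theorems $\Kc$ is a compact subset of $(q,1)$, the estimates
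are uniform in $U_1,\ldots,U_n\in\Kc$, and $\varepsilon>0$ does not depend on
$n$.

\begin{thm}\label{ThmZ}
Assume that $\mu_++\mu_->0$.\\
a) If $\mu_+>\mu_-$, then $Z_n=\Zc_n^+\left(1+O(e^{-\varepsilon n})\right)$.\\
b) If $\mu_+<\mu_-$, then $Z_n=\Zc_n^-\left(1+O(e^{-\varepsilon n})\right)$.\\
c) Every point with $\mu_+=\mu_-$ has a neighborhood in the plane
$(\mu_+,\mu_-)$ in which, uniformly,
$$
Z_n=\left(\Zc_n^++\Zc_n^-\right)\left(1+O(e^{-\varepsilon n})\right).
$$
\end{thm}

\begin{thm}\label{ThmO}
If $\mu_+=\mu_-=0$ and $n$ is even, then
$$
Z_n=2\left(\Zc_n^++\Zc_n^-\right)\left(1+O(e^{-\varepsilon n})\right).
$$
\end{thm}

For constant weights the main terms take a more familiar form. Introduce the
positive functions of period two
$$
\vartheta_+(x)=\sum_{m\ \mathrm{even}}e^{-\gamma(m-x)^2},\qquad
\vartheta_-(x)=\sum_{m\ \mathrm{odd}}e^{-\gamma(m-x)^2}.
$$

\begin{cor}\label{CorHom}
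Let $U_1=\dots=U_n=u=q^\omega$, $0<\omega<1$. Then Theorems \ref{ThmZ} and
\ref{ThmO} hold with
$$
\Zc_n^\pm=C_\pm\,\mathsf F^{\,n^2}\,G_\pm^{\,n}\,
\vartheta_\pm\Bigl(\frac{\log\ell_\pm}{2\gamma}-n\omega\Bigr),
$$
where
$$
\mathsf F=\frac{u\,e^{\gamma\omega^2}(p)_\infty}{\sqrt{(pu^2,\,p^2/u^2)_\infty}},
\qquad
G_\pm=\frac{\ell_\pm^{1-\omega}}{\sqrt u}
\sqrt{\frac{(p^2/u^2)_\infty}{(pu^2)_\infty}}\;
\frac{(\alpha u,\,\beta_\pm u)_\infty}{(\alpha p/u,\,\beta_\pm p/u)_\infty},
$$
$$
C_+=\frac{e^{(\log\ell_+)^2/4\gamma}}{(p,\,-\ell_+^{-2})_\infty},\qquad
C_-=\frac{e^{\gamma+(\log\ell_-)^2/4\gamma}}{\ell_-\,(p,\,-\ell_-^{-2})_\infty}.
$$
\end{cor}

\begin{rem}
By Jacobi's imaginary transformation, $\mathsf F^2$ is the base of the
exponential in \cite{bl1}, as one expects for half of the square. The
boundary free energy $\log G_\pm$ has no counterpart there.
\end{rem}

\section{Main result for the diagonal}\label{MainD}
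Keep the weights constant and positive, and choose $X$ with probability
proportional to its weight. The trace of $X$ is the number of $1$'s minus the
number of $-1$'s on the diagonal.

\begin{thm}\label{ThmD}
Let $s_+=s_->0$, so that $\ell_+=\ell_-=\ell>1$. Set
$$
\mathsf m=\frac{1+u}{1-u}\cdot\frac{\ell^2-1}{\ell^2+1}
\left[1-\omega-2\sum_{j\geq0}
\left(\frac{up^j}{1+up^j}-\frac{p^{j+1}}{u+p^{j+1}}\right)\right],
$$
and define $\pi_n\in(0,1)$ by
$$
\frac{\pi_n}{1-\pi_n}=\ell e^{-\gamma}\,
\frac{\vartheta_+(x_n)}{\vartheta_-(x_n)},\qquad
x_n=\frac{\log\ell}{2\gamma}-n\omega.
$$
Then $\mathsf m>0$, and for every continuous function $h$ on $[-1,1]$
$$
\lim_{n\to\infty}\Bigl(\E\,h\Bigl(\frac{\tr X}{n}\Bigr)
-\pi_nh(\mathsf m)-(1-\pi_n)h(-\mathsf m)\Bigr)=0.
$$
\end{thm}
Thus the diagonal is spontaneously polarized. Both signs occur with
probabilities that are bounded away from zero and are quasi-periodic in $n$.
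The proof also shows that the boundary free energy has a corner along
$s_+=s_-$. Sections \ref{SecPf}--\ref{SecGen} prepare the proofs, which are
completed in Sections \ref{SecAB}--\ref{SecLast}.

\section{The Pfaffian formula and discrete symplectic ensembles}\label{SecPf}
Put $U_i=e^{-2\xi_i}$. Up to factors that depend only on the position, the
weights (\ref{weights}) are $\sinh(2\gamma-\xi_i-\xi_j)$,
$\sinh(\xi_i+\xi_j)$, $\sinh2\gamma$ in the bulk, and $2\sinh2\xi_i$,
$\mu_\pm e^{\xi_i}+\mu_\mp e^{-\xi_i}$ on the diagonal. They satisfy the
Yang--Baxter and reflection equations. In our variables the Pfaffian formula
of \cite[Section 5]{bfk} and \cite[Theorem 1.5]{ggmw} reads as follows.

\begin{prop}\label{PropPf}
For even $n$,
$$
Z_n=\prod_{i}\sqrt{U_i}\prod_{i<j}\frac{(U_iU_j-p)(1-U_iU_j)}{U_j-U_i}\;
\Pf\left[F(U_i,U_j)\right]_{i,j=1}^n,
$$
where
$$
F(U,V)=\frac{V-U}{1-UV}\left[(\mu_++\mu_-U)(\mu_++\mu_-V)
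+\frac{(1-p)(1-U^2)(1-V^2)}{UV-p}\right].
$$
\end{prop}

Odd $n$ reduces to even $n$. If $U_{n+1}=1$, the last diagonal entry cannot
be $0$. It is then $1$, and the rest of the last column has weights $a$. Hence
\begin{equation}\label{odd}
Z_{n+1}(U_1,\ldots,U_n,1)=(\mu_++\mu_-)\prod_{i=1}^n(U_i-p)\cdot
Z_n(U_1,\ldots,U_n).
\end{equation}
Since $\Phi(U,1)=U-p$ and $g_\pm(1)=\mu_++\mu_-$, the functions $\Zc_n^\pm$
satisfy the same relation. \emph{From now until the end of Section \ref{SecC}
the number $n$ is even, and one of the $U_i$ is allowed to equal $1$.}

Set $k(U)=1-U^2$, and expand in the annulus $q<|U|,|V|<1$:
$$
\hat F(U,V):=\frac{F(U,V)}{k(U)k(V)}=\sum_{x,y\in\Z}\Omega_{xy}U^xV^y.
$$
By the minor summation formula \cite{iw},
\begin{equation}\label{Pdef}
\Pc:=\frac{\Pf[\hat F(U_i,U_j)]}{\prod_{i<j}(U_j-U_i)}
=\sum_{I\subset\Z,\ |I|=n}\Pf\Omega_I\,
\frac{\det[U_i^x]_{1\leq i\leq n,\,x\in I}}{\prod_{i<j}(U_j-U_i)}.
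\end{equation}
The ratios on the right are the irreducible characters of $U(n)$. The
interval $I=[m,m+n-1]$ gives the character $\Pi^m$.

Put $D(U,V)=(V-U)/(1-UV)$. Partial fractions give
\begin{equation}\label{split}
\hat F=\frac{V-U}{UV-p}+L,\qquad
L=D\cdot\left(1+\frac{(\mu_++\mu_-U)(\mu_++\mu_-V)}{k(U)k(V)}\right).
\end{equation}
If $\mu_\pm=0$, the matrix $\Omega$ is tridiagonal. For $U_i=u$ the sum
(\ref{Pdef}) is then proportional to
$$
\sum_{x_1<\dots<x_{n/2}}\prod_iw(x_i)
\prod_{i<j}(x_i-x_j)^2\left((x_i-x_j)^2-1\right),\quad
w(x)=u^{2x+1}p^{\max(0,-x-1)}.
$$
This is the discrete symplectic ensemble of \cite{bs}, with phase space $\Z$.
For general $\mu_\pm$ we need only the coefficients of the intervals.

\begin{prop}\label{PropInt}
Let $W_m=\Pf\Omega_{[m,m+n-1]}$ and
$T_\pm(j)=(\ell_\pm^{j}+\ell_\pm^{-j})/(\ell_\pm+\ell_\pm^{-1})$. For
$-n<m\leq0$,
$$
W_m=\begin{cases}
p^{m^2/4}\,T_+(n+m+1),& m\ \text{even},\\
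p^{(m^2-1)/4}\,T_-(n+m),& m\ \text{odd}.
\end{cases}
$$
\end{prop}
\begin{proof}
The first term in (\ref{split}) has only the entries
$\Omega_{-i,-i+1}=p^{i-1}$, $i\geq1$, above the diagonal. The series $L$
involves only nonnegative indices. So in the Pfaffian the negative indices are
paired consecutively, starting from $m$. This gives the stated power of $p$.
The remaining factor is $\Pf L_{[0,n+m-1]}$ for even $m$ and
$\Pf L_{[1,n+m-1]}$ for odd $m$.

Write $(\varphi\wedge\psi)(U,V)=\varphi(U)\psi(V)-\psi(U)\varphi(V)$, and set
$$
H_\pm(U)=\ell_\pm+\mu_\mp U-U^2/\ell_\pm=\ell_\pm(1-\alpha U)(1-\beta_\pm U).
$$
Let $L'$ be $L$ with $\mu_+$ and $\mu_-$ exchanged. Direct multiplication
shows that
\begin{align}
L&=\frac{H_+(U)H_+(V)}{k(U)k(V)}\,D
-1\wedge\frac{\mu_-+\mu_+U}{\ell_+k(U)},\label{id1}\\
UV\,L&=L'-1\wedge\Bigl(U+\mu_-\frac{\mu_++\mu_-U}{k(U)}\Bigr).\label{id2}
\end{align}
For a power series $h=\sum h_iU^i$ let $\Pf_j[L;h]$ be the Pfaffian of
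$L_{[0,2j]}$ bordered by the last column $(h_0,\ldots,h_{2j})$. It is
unchanged when $h\wedge\psi$ is added to $L$. It is multiplied by
$t(0)^{2j+1}$ when $L$ is multiplied by $t(U)t(V)$ and $h$ by $t$. Moreover,
$\Pf_j[L;1]=\Pf L_{[1,2j]}$ and $\Pf_j[D;h]=h_0+h_2+\dots+h_{2j}$. Therefore
(\ref{id1}) gives
$$
\Pf L_{[1,2j]}=\ell_+^{2j+1}\Pf_j[D;k/H_+]
=\ell_+^{2j+1}\,[U^{2j}]\frac1{H_+(U)}=T_-(2j+1).
$$
By (\ref{id2}), $\Pf L_{[0,2j-1]}=\Pf L'_{[1,2j]}=T_+(2j+1)$.
\end{proof}

\section{An elliptic Pfaffian and the inverse of its matrix}\label{SecInv}
Let $\theta(z)=(z,p/z)_\infty$, so that $\theta(pz)=\theta(1/z)=-\theta(z)/z$.
The kernel
$$
E(U,V)=\frac{V\theta(U/V)}{\theta(UV)}
=(V-U)\frac{(pU/V,\,pV/U)_\infty}{(UV,\,p/UV)_\infty}
$$
is antisymmetric, and satisfies
\begin{equation}\label{Erel}
\begin{gathered}
E(U,V)E(U,1/V)=1,\qquad E(U,V)E(U,p/V)=U^2,\\
E(U,\pm1)=\pm1,\qquad E(U,\pm q)=-U.
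\end{gathered}
\end{equation}
Note also that $\Phi=(UV-p)(1-UV)E/(V-U)$. Fix $\ell>0$ and set
\begin{equation}\label{Theta}
\Theta(S)=\frac{\theta(-\ell q^{1/2}S)\,\theta(-\ell q^{3/2}S)}
{\theta(-\ell q^{1/2})\,\theta(-\ell q^{3/2})},\qquad\text{so that}\qquad
\Theta(pS)=\frac{\Theta(S)}{p\ell^2S^2}.
\end{equation}
The following is a special case of Okada's elliptic version of Schur's
identity \cite{okada}, written multiplicatively.

\begin{prop}\label{PropOkada}
The matrix $M=[E(U_i,U_j)\Theta(U_iU_j)]_{i,j=1}^n$ has
$$
\Pf M=\Theta(\Pi)\prod_{i<j}E(U_i,U_j).
$$
\end{prop}

We call $\Pi$ \emph{admissible} if $\Pi>0$ or $|\ell\Pi|\in p^{\Z}$. The
admissible set is compact modulo $p^\Z$. It avoids the zeros of $\Theta$,
which are given by $\ell S\in-q^{1/2+\Z}$. Put $\sigma=\log|\Pi|/\log q$. By
(\ref{Theta}), for admissible $\Pi$ and for $S$ in a compact subset of
$\mathbb C\setminus\{0\}$,
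\begin{equation}\label{Thetabound}
|\Theta(\Pi/S)/\Theta(\Pi)|\leq\mathrm{const}\cdot|S|^\sigma.
\end{equation}

Let $\Ac_r=\{q/r<|V|<r\}$, with oriented boundary $\Gamma_r$, and let
$\Sc=\{\pm1,\pm q\}\subset\Gamma_1$. Fix $\varrho\in(1,q^{-1/4})$. Test
functions $\varphi,\psi$ are holomorphic near the closure of $\Ac_\varrho$,
and $\|\varphi\|$ is the supremum of $|\varphi|$ there. Set
$$
B(V)=\prod_{i=1}^nE(U_i,V),\qquad
\eta=\max_{V\in\Gamma_\varrho}\frac{|V|^\sigma}{|B(V)|},
$$
$$
\kappa(\varphi,\psi)=\sum_{i,j=1}^n(M^{-1})_{ji}\,\varphi(U_i)\psi(U_j).
$$

\begin{prop}\label{PropInv}
Let $U_1,\ldots,U_n$ be distinct points of $\Ac_1$, one of which may be
replaced by $1$. Assume that $\Pi$ is admissible and $\eta\leq1$. Then
\begin{equation}\label{widom}
\kappa(\varphi,\psi)=\epsilon(\varphi,\psi)
+\sum_{x,y\in\Sc}c_{xy}(\Pi)\varphi(x)\psi(y)
+O\left(\eta\,\|\varphi\|\,\|\psi\|\right).
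\end{equation}
The bounded bilinear form $\epsilon$, the functions $c_{xy}$ and the implied
constant do not depend on $n$ or on the $U_i$. The $c_{xy}$ are holomorphic
off the zeros of $\Theta$, and $c_{xy}(p\Pi)=c_{xy}(\Pi)$.
\end{prop}
\begin{proof}
The entries of $M^{-1}$ are ratios of Pfaffians of orders $n-2$ and $n$. With
$B_i=\prod_{l\neq i}E(U_l,U_i)$, Proposition \ref{PropOkada} gives
$$
(M^{-1})_{ji}=\frac{E(U_j,U_i)}{B_iB_j}\cdot
\frac{\Theta(\Pi/U_iU_j)}{\Theta(\Pi)}.
$$
Suppose first that all $U_i$ lie in $\Ac_1$, and choose $r\in(1/\varrho,1)$
such that they lie in $\Ac_r$. The number $1/B_i$ is the residue of
$(p)_\infty^2/(B(V)\theta(V^2))$ at $V=U_i$. Hence
\begin{equation}\label{double}
\kappa(\varphi,\psi)=\frac{(p)_\infty^4}{(2\pi i)^2}
\oint_{\Gamma_r}\oint_{\Gamma_r}
\frac{\varphi(U)\psi(V)E(V,U)}{B(U)B(V)\theta(U^2)\theta(V^2)}
\frac{\Theta(\Pi/UV)}{\Theta(\Pi)}\,dV\,dU.
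\end{equation}
Move $V$ to $\Gamma_\varrho$. We cross the simple poles $V\in\Sc$, and one
more pole. It is $V=1/U$ if $|U|=r$, and $V=p/U$ if $|U|=q/r$. By
(\ref{Erel}) and (\ref{Theta}), the factor
$\Theta(\Pi/UV)/(B(U)B(V)\Theta(\Pi))$ equals $1$ on $UV=1$ and $\ell^2/p$ on
$UV=p$. So these residues add up to a single integral in $U$ that involves
neither $n$ nor the $U_i$. It does not change when $r$ varies in
$(1/\varrho,1)$, and we call it $\epsilon(\varphi,\psi)$.

In the other terms move $U$ to $\Gamma_\varrho$. We cross only the simple
poles $U\in\Sc$. Indeed, for $V\in\Sc$ the function $E(V,U)$ is a monomial in
$U$, and for $V\in\Gamma_\varrho$ it has no poles between $\Gamma_r$ and
$\Gamma_\varrho$. Since $n$ is even, $B(\pm1)=1$ and $B(\pm q)=\Pi$. Therefore
the residue at $(x,y)\in\Sc^2$ is a constant times
$$
\varphi(x)\psi(y)\,\frac{\Theta(\Pi/xy)}{\Pi^{d}\,\Theta(\Pi)},
$$
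where $d\in\{0,1,2\}$ is defined by $(xy)^2=p^d$. By (\ref{Theta}) this is
invariant under $\Pi\to p\Pi$. In each remaining term at least one variable
lies on $\Gamma_\varrho$, and the other lies on $\Gamma_\varrho$ or in $\Sc$.
As $|V|^\sigma=|B(V)|$ on $\Sc$, the bound (\ref{Thetabound}) shows that these
terms are $O(\eta\|\varphi\|\|\psi\|)$.

We have obtained an exact identity, with the remainder written as integrals
over $\Gamma_\varrho$. Both sides are analytic in one of the $U_i$ near $1$.
So the identity and the bound persist when that point equals $1$.
\end{proof}

\begin{rem}
The part of $\epsilon$ that comes from $UV=1$ is
$$
\frac{(p)_\infty^2}{2\pi i}\oint_{|U|=r}\frac{\varphi(U)\psi(1/U)}{\theta(U^2)}\,dU.$$
At $p=0$ it pairs the coefficient of $U^x$ in $\varphi$ with those of
$U^{x+1},U^{x+3},\ldots$ in $\psi$. This is the parity pattern of the operator
$\epsilon$ in \cite{bs}.
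\end{rem}

To estimate $\eta$, write $|V|^\sigma/|B(V)|=\exp(-\sum_i\Gc(U_i,V))$, where
$$
\Gc(U,V)=\log|E(U,V)|-\frac{\log|U|\,\log|V|}{\log q}.
$$

\begin{lem}\label{LemEta}
There is $\varepsilon>0$ such that $\eta\leq e^{-\varepsilon n}$ for large $n$
in each of the following cases.\\
a) All $U_i$ lie in $\Kc$, except possibly one that equals $1$.\\
b) $U_j=\rho e^{i\phi_j}$ with $\rho$ close enough to $\sqrt q$, and the sums
$P_k=\sum_je^{ik\phi_j}$ satisfy $|P_k|\leq\delta n$ for $1\leq k\leq k_0$.
Here $\delta>0$ and $k_0$ are suitable constants.
\end{lem}
\begin{proof}
a) For $U\in(q,1)$ the relations (\ref{Erel}) show that $\Gc(U,\cdot)$ is odd
under the reflections in the circles $|V|=1$ and $|V|=q$. In $\Ac_1$ it is
harmonic except at $V=U$, where it equals $-\infty$. So it is negative in
$\Ac_1$, and positive on $\Gamma_\varrho$. By compactness it is bounded below
there by a positive constant for $U\in\Kc$. Finally, $\Gc(1,\cdot)=0$.

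b) For $V\in\Gamma_\varrho$ the function $\phi\mapsto\Gc(\rho e^{i\phi},V)$ is
real analytic, and its Fourier coefficients decay exponentially, uniformly in
$V$. For $\rho=\sqrt q$ its mean is $\frac12\log\varrho>0$ on both circles of
$\Gamma_\varrho$. Expand $\sum_j\Gc(U_j,V)$ in the $P_k$, and use $|P_k|\leq n$
for $k>k_0$.
\end{proof}

\section{The general identities}\label{SecGen}
Let $R=(R_{xy})$ be an antisymmetric array over a countable index set, with
$|R_{xy}|\leq d_xd_y$ and $\sum d_x<\infty$. For a bounded antisymmetric array
$z=(z_{xy})$ define
$$
\Fc_R(z)=\sum_{J}\Pf R_J\,\Pf z_J,
$$
where $J$ runs over finite sets of even size. By Hadamard's inequality, the
terms with $|J|=2j$ contribute at most
$(2j)^j\|z\|_\infty^j(\sum d_x)^{2j}/(2j)!$. So $\Fc_R$ is entire, and it is
Lipschitz on bounded sets. It is affine in each row of $z$, taken together
with the corresponding column. If $R(U,V)=\sum R_{xy}e_x(U)e_y(V)$, where the
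values $e_x(U_i)$ are bounded, then the expansion of the Pfaffian of a sum and
the minor summation formula give
\begin{equation}\label{fred}
\Pf\left[M_{ij}+R(U_i,U_j)\right]=\Pf M\cdot
\Fc_R\left([\kappa(e_x,e_y)]\right).
\end{equation}
This applies to every antisymmetric function $R$ that is holomorphic in
$\Ac_{\varrho'}\times\Ac_{\varrho'}$ for some $\varrho'>\varrho$. One takes
$e_x=U^x/\|U^x\|$, $x\in\Z$, and uses Cauchy's estimates.

Now choose a sign, and let $\ell$, $\beta$, $g$, $H$ stand for $\ell_\pm$,
$\beta_\pm$, $g_\pm$, $H_\pm$. Use this $\ell$ in (\ref{Theta}), and set
\begin{equation}\label{Rdef}
R(U,V)=\frac{F(U,V)}{g(U)g(V)}-E(U,V)\Theta(UV).
\end{equation}

\begin{lem}\label{LemGauge}
The poles of the two terms of $R$ along $UV=1$ and $UV=p$ cancel.
\end{lem}
\begin{proof}
On $UV=1$ the bracket in the definition of $F$ equals $H(U)H(V)$, as one
checks by multiplication. Hence the values of $F/E$ on the two curves are
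$$
\frac{(p)_\infty^2\,H(U)H(V)}{(pU^2,\,pV^2)_\infty}\quad(UV=1),\qquad
\frac{(p)_\infty^2}{p\,(pU^2,\,pV^2)_\infty}\quad(UV=p).
$$
The function $t(U)=(\alpha U)_\infty/(\alpha p/U)_\infty$ satisfies
$t(U)t(1/U)=(1-\alpha U)(1-\alpha/U)$ and $t(U)t(p/U)=1$, and the same holds
with $\beta$ in place of $\alpha$. Since $\Theta(1)=1$ and
$\Theta(p)=1/p\ell^2$, both values equal $g(U)g(V)\Theta(UV)$.
\end{proof}

We consider three cases:
\begin{itemize}
\item[$(+)$] $\mu_+>|\mu_-|$, with the sign $+$;
\item[$(-)$] $\mu_->|\mu_+|$, with the sign $-$;
\item[$(0)$] $\mu_+=\mu_-=0$, where $\ell=\alpha=1$ and $\beta=-1$ for both
signs.
\end{itemize}

\begin{prop}\label{PropAsym}
In each of these cases there are $\varrho$ and a function $\Psi$, holomorphic
off the zeros of $\Theta$, such that $\Psi(pS)=\Psi(S)/p\ell^2S^2$ and, under
the assumptions of Proposition \ref{PropInv},
$$
\Pf[F(U_i,U_j)]=\prod_ig(U_i)\prod_{i<j}E(U_i,U_j)\cdot
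\Bigl(\Psi(\Pi)+O\left(\eta\,|\Theta(\Pi)|\right)\Bigr).
$$
\end{prop}
\begin{proof}
In the cases $(\pm)$ we have $\alpha,|\beta|<1$. So $g$ has neither zeros nor
poles in $\Ac_{\varrho'}$ when $\varrho'>1$ is close to $1$. In the case $(0)$
we have $F/(g(U)g(V))=\hat F/(\hat g(U)\hat g(V))$, where
$$
\hat g(U)=\frac{g(U)}{k(U)}=(p)_\infty\prod_{j\geq0}
\frac1{(1-p^{2j+1}U^2)(1-p^{2j+2}U^{-2})}
$$
has the same property, and $\hat F$ has poles only along $UV=1$ and $UV=p$.
By Lemma \ref{LemGauge}, in all cases $R$ is holomorphic in
$\Ac_{\varrho'}\times\Ac_{\varrho'}$. Take $1<\varrho<\varrho'$, and combine
(\ref{fred}) with Propositions \ref{PropOkada} and \ref{PropInv}. We obtain
the claim with $\Psi=\Theta\Dc$, where $\Dc(\Pi)$ is the value of $\Fc_R$ at
the array defined by the first two terms of (\ref{widom}). The function $\Dc$
is invariant under $\Pi\to p\Pi$.
\end{proof}

\section{Proofs of Theorem \ref{ThmZ} a), b) and of Theorem \ref{ThmO}}
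\label{SecAB}
It remains to identify $\Psi$. We do this by averaging (\ref{Pdef}) over the
unitary group. Let $e^{i\phi_1},\ldots,e^{i\phi_n}$ be the eigenvalues of a
Haar distributed unitary matrix, and put $\zeta=\prod_je^{i\phi_j}$. By
Diaconis and Shahshahani \cite{ds}, the variables $P_k/\sqrt k$ converge
jointly in law to independent standard complex Gaussians. The orthogonality of
characters also gives $\E\prod_k|P_k|^{2a_k}\leq\prod_kk^{a_k}a_k!$ for all
$n$. Consequently
\begin{equation}\label{cue}
\E\exp\sum_k\tau_k\frac{|P_k|^2}{k}\leq\prod_k\frac1{1-\tau_k},\qquad
0\leq\tau_k<1.
\end{equation}

Let $N$ be an integer nearest to $n/4$, define $\rho$ by $\ell\rho^n=p^N$, and
put $U_j=\rho e^{i\phi_j}$. Then $\rho\to\sqrt q$, and $\Pi=p^N\zeta/\ell$ is
admissible. Define $\Qc$ by
$$
e^{\Qc}=\ell^{-n}\prod_i\frac{g(U_i)}{k(U_i)}
\prod_{i<j}\frac{E(U_i,U_j)}{U_j-U_i}.
$$

\begin{lem}\label{LemGauss}
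The moments $\E|e^{\Qc}|^2$ are bounded for large $n$. For every continuous
function $h$ on the unit circle,
$$
\E\left[e^{\Qc}h(\zeta)\right]\longrightarrow
(p,\,-p\ell^{-2})_\infty\cdot\frac1{2\pi}\int_0^{2\pi}h(e^{it})\,dt.
$$
\end{lem}
\begin{proof}
Put $t_k=\sum_jU_j^k$, and use $\log(z)_\infty=-\sum_{k\geq1}z^k/k(1-p^k)$. The
factors $(p)_\infty^{\pm n}$ cancel, and we get
$$
\Qc=\sum_{k\geq1}\frac1k\left[
\frac{t_k^2-2p^kt_kt_{-k}+p^kt_{-k}^2}{2(1-p^k)}+x_kt_k+y_kt_{-k}\right],
$$
$$
x_k=-\frac{\alpha^k+\beta^k}{1-p^k}+\frac{\iota_k}{1-q^k},\qquad
y_k=\frac{p^k(\alpha^k+\beta^k)}{1-p^k}-\frac{\iota_kq^k}{1-q^k}.
$$
Here $\iota_k$ is $1$ for even $k$ and $0$ for odd $k$. For $\rho=\sqrt q$ the
real part of the quadratic term in the bracket is at most
$|P_k|^2q^k/(1+q^k)$. For $\rho$ near $\sqrt q$ it is thus at most
$\tau_k|P_k|^2$, where $\sup\tau_k<1/2$ and the $\tau_k$ decay geometrically.
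The coefficients of $P_k$ and $\bar P_k$ in the linear terms also decay
geometrically. So (\ref{cue}) bounds $\E|e^\Qc|^2$.

It follows that $\E e^{\Qc}$ converges to the product of the corresponding
Gaussian integrals. The $k$th of them is
$$
(1-p^k)^{1/2}\exp\frac{p^kx_k^2+2x_ky_k+y_k^2}{2k},
$$
and
$$
p^kx_k^2+2x_ky_k+y_k^2=-\frac{p^k(\alpha^k+\beta^k)^2}{1-p^k}
+\frac{2\iota_kq^k(\alpha^k+\beta^k-1)}{1-q^k}.
$$
In the product over $k$ the terms with $\alpha^{2k}$ and $\beta^{2k}$ cancel.
What is left is
$(p)_\infty^{1/2}\cdot(p\alpha\beta)_\infty\cdot(p)_\infty^{1/2}$, and
$\alpha\beta=-\ell^{-2}$. This proves the claim for $h=1$.

Let $h(\zeta)=\zeta^j$ with $j\neq0$. Rotation of all $\phi_i$ by $\pi/jn$
preserves their law and changes the sign of $h(\zeta)$. It changes $\Qc$ by an
amount that tends to $0$ in probability. So the limit is $0$. A general $h$ is
a uniform limit of trigonometric polynomials.
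\end{proof}

\begin{prop}\label{PropPsi}
The function $\Psi$ equals $\Psi_+$ in the case $(+)$, $\Psi_-$ in the case
$(-)$, and $2(\Psi_++\Psi_-)$ in the case $(0)$.
\end{prop}
\begin{proof}
Put $Y=\ell^{-n}p^{N^2}\zeta^{2N}\Pc$. The quasi-periodicity of $\Psi$ gives
$\Psi(\Pi)=p^{-N^2}\zeta^{-2N}\Psi(\zeta/\ell)$, and likewise for $\Theta$.
Hence, on the event described in Lemma \ref{LemEta} b), Proposition
\ref{PropAsym} states that
\begin{equation}\label{Y}
Y=e^{\Qc}\left(\Psi(\zeta/\ell)+O(e^{-\varepsilon n})\right).
\end{equation}
By (\ref{cue}), the complementary event has probability
$O(e^{-\varepsilon' n^2})$ for some $\varepsilon'>0$.

To discard that event we show that $\E|Y|^2\leq e^{o(n^2)}$. Fix
$\lambda\in(\sqrt q,1)$. The function $\hat F$ is holomorphic in
$\Ac_1\times\Ac_1$, and $\rho\to\sqrt q$. So Cauchy's estimates give
$|\Omega_{xy}|\rho^{x+y}\leq\mathrm{const}\cdot\lambda^{|x|+|y|}$ for large
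$n$. The orthogonality of characters and Hadamard's inequality yield
$$
\E|\Pc|^2\leq e^{O(n\log n)}\rho^{-n(n-1)}\sum_{|I|=n}\prod_{x\in I}\lambda^{2|x|}
\leq e^{O(n\log n)}q^{-n^2/2}\lambda^{n^2/2}.
$$
Since $p^{2N^2}=q^{n^2/4}e^{O(n)}$ and $\lambda$ can be arbitrarily close to
$\sqrt q$, the bound on $\E|Y|^2$ follows.

Let $\psi_j$ be the $j$th Fourier coefficient of $\zeta\mapsto\Psi(\zeta/\ell)$.
By (\ref{Y}), the Cauchy--Schwarz inequality and Lemma \ref{LemGauss},
$$
\E[Y\zeta^{-j}]\longrightarrow(p,\,-p\ell^{-2})_\infty\,\psi_j.
$$
On the other hand, (\ref{Pdef}) gives $\E[\Pc\,\Pi^{-m}]=W_m$. Taking
$m=j-2N$ we find
$$
\E[Y\zeta^{-j}]=\ell^{-n-m}\,p^{(j^2-m^2)/4}\,W_m.
$$
Here $m=-n/2+O(1)$, so Proposition \ref{PropInt} applies. In the cases $(\pm)$
we have $\ell>\max(\ell_\mp,\ell_\mp^{-1})$. The limit of the right-hand side
is therefore
$$
\begin{array}{c|cc}
 & j\ \text{even} & j\ \text{odd}\\ \hline
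(+) & p^{j^2/4}/(1+\ell^{-2}) & 0\\
(-) & 0 & p^{(j^2-1)/4}/(\ell+\ell^{-1})\\
(0) & p^{j^2/4} & p^{(j^2-1)/4}
\end{array}
$$
Since $(1+\ell^{-2})(-p\ell^{-2})_\infty=(-\ell^{-2})_\infty$, the asserted
identity holds on the circle $|\ell S|=1$. By analytic continuation it holds
everywhere.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{ThmZ} a), b) and of Theorem
\ref{ThmO}.} On the positive half-line the function $\Psi/\Theta$ is positive,
continuous and invariant under $S\to pS$. So it is bounded below, and the
error in Proposition \ref{PropAsym} is a relative error $O(\eta)$. Now apply
Proposition \ref{PropPf}, Lemma \ref{LemEta} a) and Proposition \ref{PropPsi}.
The estimates are uniform, so they extend by continuity to coinciding $U_i$.
In Theorem \ref{ThmZ} the case of odd $n$ follows from (\ref{odd}).\qed

\section{Proof of Theorem \ref{ThmZ} c)}\label{SecC}
Let $(\ell_+,\ell_-)$ vary in a small neighborhood of $(\ell_0,\ell_0)$, where
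$\ell_0>1$. We use (\ref{Rdef}) with the sign $+$, and we may assume that
$\Kc$ contains a neighborhood of $\sqrt q$. Choose $1<\varrho<\varrho'$ close
to $1$, and fix $r\in(1/\varrho,1)$ with $\Kc\subset\Ac_r$. The function $g_+$
has no poles in $\Ac_{\varrho'}$, and it has exactly one zero there,
$$
V_0=1/\beta_+=-\ell_+/\ell_-.
$$
We shrink the neighborhood so that $|V_0|$ stays in a compact subset of
$(r,1/r)$.

By Lemma \ref{LemGauge}, the antisymmetric function $(U-V_0)(V-V_0)R(U,V)$ is
holomorphic in $\Ac_{\varrho'}\times\Ac_{\varrho'}$ and analytic in
$\ell_\pm$. Hence $R=R_0+\psi_0\wedge(V-V_0)^{-1}$ with holomorphic $R_0$ and
$\psi_0$. If $\mu_+=\mu_-$, then $V_0=-1$ and $F$ is divisible by
$(1+U)(1+V)$, so that $\psi_0=0$. We can therefore write
$$
R=R_0+\psi_1\wedge\chi,\qquad \chi(V)=\frac{1+V_0}{V-V_0},
$$
where $R_0$ and $\psi_1$ are holomorphic, and analytic in $\ell_\pm$. We apply
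(\ref{fred}) with $\chi$ adjoined to the functions $e_x$. For this we need
$\kappa(\varphi,\chi)$.

Let $V_0\neq-1$, and repeat the proof of Proposition \ref{PropInv} with
$\psi=\chi$. The terms found there involve only the values of $\chi$ on $\Sc$,
$\Gamma_{1/r}$ and $\Gamma_\varrho$. These are bounded and analytic in $V_0$;
in particular $\chi(-1)=-1$. When $V$ moves in (\ref{double}) we cross one new
pole, $V=V_0$. Its contribution is a constant times
$$
\frac{1+V_0}{\theta(V_0^2)}\cdot\frac1{B(V_0)}\oint_{\Gamma_r}
\frac{\varphi(U)E(V_0,U)}{B(U)\theta(U^2)}\,
\frac{\Theta(\Pi/UV_0)}{\Theta(\Pi)}\,dU.
$$
The first factor is analytic at $V_0=-1$. Move $U$ to $\Gamma_\varrho$,
crossing $U=1/V_0$ and $U\in\Sc$. At $U=1/V_0$ we have $B(U)B(V_0)=1$, and the
residue of $E(V_0,U)/\theta(U^2)$ is a monomial in $V_0$. So this term is
independent of $n$ and of the $U_i$, and analytic at $V_0=-1$. For $U\in\Sc$
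the function $E(V_0,U)$ is a monomial in $V_0$. The remaining integral
contributes $O(\eta\Lambda\|\varphi\|)$, where
$$
\Lambda=\frac{|V_0|^\sigma}{|B(V_0)|}=\exp\Bigl(-\sum_i\Gc(U_i,V_0)\Bigr).
$$
Altogether,
$$
\kappa(\varphi,\chi)=\kappa_1(\varphi;\Pi)+\frac{\kappa_2(\varphi;\Pi)}{B(V_0)}
+O\left(\eta(1+\Lambda)\|\varphi\|\right).
$$
The bounded functionals $\kappa_1,\kappa_2$ are analytic in $\ell_\pm$ in the
whole neighborhood. Under $\Pi\to p\Pi$ the first is invariant and the second
is multiplied by $V_0^2$. In particular,
$\kappa_2(\varphi;\Pi)/B(V_0)=O(\Lambda\|\varphi\|)$.

Since $\Fc_R$ is affine in the row of $\chi$, formula (\ref{fred}) gives
\begin{multline}\label{twoterm}
\frac{\Pf[F(U_i,U_j)]}{\prod_ig_+(U_i)\prod_{i<j}E(U_i,U_j)}\\
=\Theta(\Pi)\left(\Dc_1(\Pi)+\frac{\Dc_2(\Pi)}{B(V_0)}
+O\left(\eta(1+\Lambda)\right)\right).
\end{multline}
The functions $\Dc_1,\Dc_2$ are analytic in $\ell_\pm$, and they transform
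under $\Pi\to p\Pi$ as $\kappa_1,\kappa_2$ do. The estimate is uniform, so by
continuity it also holds for $V_0=-1$.

To identify $\Dc_1$ and $\Dc_2$, observe that the definitions give
\begin{equation}\label{gratio}
g_+(U)=-E(U,V_0)\,g_-(U).
\end{equation}
Thus $\prod_ig_-(U_i)=\prod_ig_+(U_i)/B(V_0)$. Fix $S>0$, and take all $U_i$
equal to a number $u_n\to\sqrt q$ with $u_n^n\in p^\Z S$. By the proof of Lemma
\ref{LemEta} a), the number $\Lambda$ is exponentially small if
$\ell_+>\ell_-$ and exponentially large if $\ell_+<\ell_-$. In the first case
we compare (\ref{twoterm}) with part a) of the theorem, and find
$\Theta(S)\Dc_1(S)=\Psi_+(S)$. In the second case part b) gives
$\Theta(S)\Dc_2(S)=\Psi_-(S)$. Both identities extend to the whole
neighborhood by analyticity.

Hence the two main terms in (\ref{twoterm}) produce $\Zc_n^+$ and $\Zc_n^-$.
For $\Pi>0$ the quantities $\Dc_1(\Pi)$ and $\Dc_2(\Pi)/B(V_0)$ are positive,
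and they are comparable to $1$ and $\Lambda$ respectively. So the relative
error is $O(\eta)$. Lemma \ref{LemEta} a) and (\ref{odd}) complete the
proof.\qed

\section{Proofs of Corollary \ref{CorHom} and Theorem \ref{ThmD}}\label{SecLast}
\noindent\textbf{Proof of Corollary \ref{CorHom}.} We have $p^{1/4}=e^{-\gamma}$
and $\ell_\pm u^n=e^{2\gamma x}$, where $x=(\log\ell_\pm)/2\gamma-n\omega$.
Therefore
$$
p^{m^2/4}(\ell_\pm u^n)^m=e^{\gamma x^2}e^{-\gamma(m-x)^2},\qquad
e^{\gamma x^2}=e^{\gamma\omega^2n^2}\,\ell_\pm^{-n\omega}\,
e^{(\log\ell_\pm)^2/4\gamma}.
$$
Substitute this into (\ref{mainterm}), and collect the powers $n^2$ and
$n$.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{ThmD}.} Replacing $s_\pm$ by
$e^{\pm\tau}s_\pm$ multiplies $Z_n$ by $\E\,e^{\tau\tr X}$. Let a dot denote
the derivative in $\tau$ at $\tau=0$. From (\ref{weights}) we find
$\dot\mu_\pm=\pm(\ell-\ell^{-1})(1+u)/(1-u)$. Hence
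$$
\dot\ell_\pm=\pm d\,\ell,\qquad \dot\alpha=0,\qquad \dot\beta_\pm=\pm2d,
\qquad\text{where}\quad d=\frac{1+u}{1-u}\cdot\frac{\ell^2-1}{\ell^2+1}.
$$
Differentiating the formula for $G_\pm$ at $\beta_\pm=-1$ gives
$\dot G_\pm/G_\pm=\pm\mathsf m$. At $\tau=0$ we have $G_+=G_-$ and
$C_+/C_-=\ell e^{-\gamma}$, so that $\Zc_n^+/\Zc_n^-=\pi_n/(1-\pi_n)$.

Now take $\tau=t/n$ with $t$ real. The factors $C_\pm$ and $\vartheta_\pm$
change by $1+O(1/n)$. By Theorem \ref{ThmZ} c),
$$
\E\,e^{t\tr X/n}=\pi_ne^{t\mathsf m}+(1-\pi_n)e^{-t\mathsf m}+O(1/n).
$$
Since $|\tr X|\leq n$, this implies the stated limit along every subsequence
on which $\pi_n$ converges, and therefore along the whole sequence.

Finally, (\ref{gratio}) shows that $\log(G_+/G_-)=\Gc(u,V_0)$. The function
$\Gc(u,\cdot)$ is negative in $\Ac_1$ and vanishes on its boundary. By Hopf's
lemma its outward normal derivative at $-1$ is positive. As the derivative of
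$|V_0|$ in $\tau$ is $2d>0$, we conclude that $\mathsf m>0$.\qed

\end{document}
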